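# The Wulff construction for long-range and scale-free percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study supercritical long-range percolation and spatial scale-free random graphs on $\mathbb Z^d$, in the phase where long edges dominate surface tension. The probability that the giant is too small, and the probability that the origin lies in a large finite cluster, were known only up to constant factors in the exponent. We determine both rates exactly, for every supercritical edge density. We also prove that a large finite cluster is asymptotically a Euclidean ball. Surface tension is replaced by a nonlocal energy, which for long-range percolation is a multiple of the fractional perimeter.

## 1. Introduction

### 1.1 Previous results

How unlikely is it that a scale-free network has a giant of the wrong size, and what does the network then look like? Jorritsma and Zwart [JZ] found the exact upper tail of the giant in non-spatial scale-free graphs. Jorritsma, Komjáthy and Mitsche [JKM2] found the upper-tail rate function for the spatial versions. In both cases the deviation is caused by a few hubs.

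In spatial models, the lower tail and the closely related law of large finite clusters depend on the geometry. When long edges dominate, the best known results for a box of volume $n$ and for the infinite graph are

$$\mathbb P(|C_{\max}|\le\rho n)=e^{-\Theta(n^\zeta)},\qquad \mathbb P(k\le |C(0)|<\infty)=e^{-\Theta(k^\zeta)},$$

with an explicit $\zeta>(d-1)/d$. They were proved in [JKM1, JKM2] for long-range percolation and for a large class of weighted models on Poisson points, improving on Biskup [Bi]. Moreno Alonso and Komjáthy [MK] extended the cluster-size decay for long-range percolation to transitive graphs of polynomial growth.

For nearest-neighbour percolation, the exact rate and the cluster shape are given by the Wulff construction [ACC, Ce]. To my knowledge, neither the existence of the limiting rates nor a shape theorem was known in the long-range phase, even without weights. We prove both.

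### 1.2 The model

Fix $d\ge1$, $s>0$, $\sigma\ge0$ and $\gamma\in(q,\infty]$, where $q=d/(d+s)$. Let $(W_x)_{x\in\mathbb Z^d}$ be independent, with $\mathbb P(W_x>w)=w^{-\gamma}$ for $w\ge1$. The case $\gamma=\infty$ means $W\equiv1$. Let $J:\mathbb Z^d\setminus\{0\}\to(0,\infty)$ be even, with $J(x)|x|^{d+s}\to1$ as $|x|\to\infty$. We use the kernel of [JZ, JKM1],

$$\kappa(v,w)=(v\vee w)(v\wedge w)^\sigma .$$

Given the weights, each pair $xy$ is independently an edge of $G=G_\beta$ with probability $1-\exp(-\beta\kappa(W_x,W_y)J(x-y))$. We call $\beta\kappa(W_x,W_y)J(x-y)$ the *intensity* of the pair. The case $\gamma=\infty$ is long-range percolation, and $\sigma=1$ is scale-free percolation [DHH]. Degrees are finite because $\gamma>q$ and

$$\kappa(v,w)\le v\,w^{1+\sigma},\qquad \sum_{y\ne0}\min(1,v|y|^{-d-s})\le Cv^q\qquad(v,w\ge1).\tag{1.1}$$

Let $C(x)$ be the cluster of $x$, let $\theta=\mathbb P(|C(0)|=\infty)$, and let $\beta_c=\inf\{\beta:\theta>0\}$. Put

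$$\mu(dw)=\mathbb P(W_0\in dw,\ |C(0)|=\infty).$$

Following [JKM1], we distinguish three regimes, according to whether the relevant long edges join low or high weights.

| Regime | Parameters | $p$ | $t$ |
|---|---|---|---|
| LL | $\gamma>\max\{1,(1+\sigma)/2\}$ | $s$ | $s$ |
| HL | $\sigma<\gamma<1$ | $s$ | $\gamma p$ |
| HH | $\gamma<\min\{\sigma,(1+\sigma)/2\}$ | $s/(1+\sigma-\gamma)$ | $\gamma p$ |

These cover all parameters except the boundaries between the regimes. In each regime $pq<t$.

**Standing assumption.** The parameters lie in one of these regimes, $t<1$, and $\beta>\beta_c$.

Put $\zeta=1-t/d$. The condition $t<1$ says exactly that $\zeta>(d-1)/d$. In the notation of [JKM1], $\alpha=1+s/d$ and $\tau-1=\alpha\gamma$.

### 1.3 The energy

A *profile* is a measurable function $g:(0,\infty)\to[0,1]$. In HL and HH put

$$\nu(du)=\gamma u^{-\gamma-1}du,\qquad h(z)=z\log z-z+1,\qquad H(g)=\int h(g)\,d\nu .$$

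In LL put $H=0$. Define

$$\Phi(g,g')=\begin{cases}\beta\iint\kappa\,d\mu\,d\mu&\text{(LL)},\\ \beta m\int u\,(g(u)+g'(u))\,\nu(du),\quad m=\int w^\sigma\mu(dw)&\text{(HL)},\\ \beta\iint\kappa(u,v)g(u)g'(v)\,\nu(du)\nu(dv)&\text{(HH)}.\end{cases}$$

A *colouring* of $\Omega\subset\mathbb R^d$ is a measurable map $\chi$ from $\Omega$ to a countable set. Its energy is

$$\mathcal E_\Omega(\chi)=\inf_f\Big\{\int_\Omega H(f_x)\,dx+\frac12\iint_{\Omega^2}\mathbf 1_{\chi(x)\ne\chi(y)}\frac{\Phi(f_x,f_y)}{|x-y|^{d+s}}\,dx\,dy\Big\},\tag{1.2}$$

where the infimum is over jointly measurable families of profiles. We call the two terms *entropy* and *interaction*. Write $\mathcal E(A)=\mathcal E_{\mathbb R^d}(\mathbf 1_A)$.

At length scale $R$, the value $f_x(u)$ is the retained fraction of sites near $Rx$ with weight about $uR^p$. The entropy pays for suppressing the others. The interaction pays for closing the remaining long edges.

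In LL, $\mathcal E(A)$ is the constant $\Phi$ times the fractional perimeter $\mathrm{Per}_s(A)=\int_A\int_{A^c}|x-y|^{-d-s}\,dy\,dx$. In HL, pointwise minimisation gives

$$\mathcal E_\Omega(\chi)=\Gamma(1-\gamma)(\beta m)^\gamma\int_\Omega V(x)^\gamma dx,\qquad V(x)=\int_\Omega\frac{\mathbf 1_{\chi(x)\ne\chi(y)}}{|x-y|^{d+s}}\,dy.\tag{1.3}$$

### 1.4 Results

Let $\mathsf B$ be the centred Euclidean ball of volume $1/\theta$. Let $d_{BL}$ be the distance between finite measures obtained by testing against 1-Lipschitz functions bounded by 1.

**Theorem 1 (Wulff theorem).** We have $0<\mathcal E(\mathsf B)<\infty$ and

$$\lim_{k\to\infty}k^{-\zeta}\log\mathbb P(k\le|C(0)|<\infty)=-\mathcal E(\mathsf B).$$

Let $M_k=k^{-1}\sum_{x\in C(0)}\delta_{x/k^{1/d}}$. For every $\xi>0$ there is $c>0$ such that, for large $k$,

$$\mathbb P\Big(\inf_z d_{BL}(M_k,\theta\mathbf 1_{z+\mathsf B}\,dx)>\xi\ \Big|\ k\le|C(0)|<\infty\Big)\le e^{-ck^\zeta}.$$

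For long-range percolation with $0<s<1$, the rate is $\beta\theta^{1+s/d}$ times the fractional perimeter of a ball of volume one. For $d=1$ it equals $2\beta\theta^{1+s}/(s(1-s))$.

**Theorem 2 (lower tail of the giant).** Let $C_{\max}$ be the largest cluster of the graph induced on $\Lambda_R=\{0,\dots,R-1\}^d$. For every $\rho\in(0,\theta)$,

$$\lim_{R\to\infty}R^{-(d-t)}\log\mathbb P(|C_{\max}|\le\rho R^d)=-I(\rho/\theta),$$

where

$$I(v)=\min\{\mathcal E_{[0,1)^d}(\chi):\text{ every colour class has volume at most }v\}.$$

The function $I$ is positive, finite and continuous on $(0,1)$.

**Corollary 3.** The size of the largest finite cluster of $G$ meeting $\Lambda_n$, divided by $(\log n)^{1/\zeta}$, converges in probability to $(d/\mathcal E(\mathsf B))^{1/\zeta}$.

We do not treat the regime boundaries, the range $t\ge1$, or Poisson vertex sets.

Besides textbook tools, the proofs use one external result, the uniqueness theorem of [GKN]. It states that a translation-invariant random graph on $\mathbb Z^d$ has at most one infinite cluster if every pair has positive conditional probability of being an edge, given the states of all other pairs.

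The strategy of isolating a region by suppressing its high weights comes from [JKM1]. Fractional perimeters also describe ground states of long-range Ising models [CDV].

## 2. The variational problem

**Lemma 2.1.**

(a) $\mathcal E(\lambda A)=\lambda^{d-t}\mathcal E(A)$.

(b) The common refinement of two colourings has energy at most the sum of their energies.

(c) Balls have finite energy.

(d) The infimum in (1.2) may be restricted to non-increasing profiles.

*Proof.* (a) Replace $f_x(u)$ by $f_{x/\lambda}(u/\lambda^p)$. Both terms are multiplied by $\lambda^{d-t}$.

(b) Take the pointwise minimum of the two families of profiles.

(c) Let $A$ be the ball of radius 1. In LL the claim holds because $s<1$. In HL it follows from (1.3), since $s\gamma<1$ and $(d+s)\gamma>d$.

In HH take $f_x=\mathbf 1_{(0,c(x)]}$, where $c(x)=\operatorname{dist}(x,\partial A)^p$ for $|x|\le2$ and $c(x)=|x|^{d+s}$ otherwise. Then $H(f_x)=c(x)^{-\gamma}$ is integrable. The HH conditions give $\Phi(\mathbf 1_{(0,c]},\mathbf 1_{(0,c]})=Cc^{1+\sigma-2\gamma}$ with $C<\infty$.

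Let $x\in A$ and $y\notin A$. If $|y|\le2$, it follows that $\Phi(f_x,f_y)\le C|x-y|^{s-t}$. If $|y|>2$, then $\Phi(f_x,f_y)\le Cc(y)^{1-q'}$ for any fixed $q'\in(q,\gamma\wedge1)$. Both bounds give finite interaction.

(d) If $H(f_x)<\infty$, each set $\{f_x\le a\}$ with $a<1$ has finite $\nu$-measure. Replace it by the interval $[u,\infty)$ of the same measure. This preserves $H$. It does not increase $\int\varphi f_x\,d\nu$ for any non-decreasing $\varphi\ge0$, so it does not increase $\Phi$. ∎

For $K\ge2$, define $\mathcal E^K$ by restricting the interaction to $1/K\le|x-y|\le K$, and the $\nu$-integrals in $\Phi$ to $[1/K,K]$. Write $\Phi^K$ for the truncated form. Then $\mathcal E^K\le\mathcal E$, and $\mathcal E^K$ is superadditive over disjoint domains. Extending profiles by the constant 1 shows that

$$\mathcal E^K_{\Omega\setminus D}(\chi)\ge\mathcal E^K_\Omega(\chi)-C_K|D|.\tag{2.1}$$

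**Lemma 2.2.**

(a) If $K_j\to\infty$, $\Omega_j\uparrow\Omega$, and $\chi_j\to\chi$ locally in measure, then $\liminf\mathcal E^{K_j}_{\Omega_j}(\chi_j)\ge\mathcal E_\Omega(\chi)$. The infimum in (1.2) is attained.

(b) There is $c>0$ such that, for every cube $Q$ of side $\ell$ and every $K\ge K(\ell)$,

$$\mathcal E_Q^K(\chi)\ge c\,\ell^{-t}\big(|Q|-\max_i|Q\cap\{\chi=i\}|\big).$$

*Proof.* (a) Take nearly optimal families $f^j$ and a weak-* subsequential limit $f$. The entropy is convex, hence weakly lower semicontinuous. For fixed $K$ and a fixed bounded domain, the truncated interactions converge. Indeed, their kernels converge in $L^1$, and $f^j\otimes f^j\to f\otimes f$ weak-*. Remove both restrictions by monotone convergence. Applying the same argument to a minimising sequence shows that the infimum is attained.

(b) By scaling we may take $\ell=1$. Let $v_0$ be the volume outside the largest class. Call $x$ *active* if $\int_1^2f_x\,d\nu\ge\nu[1,2]/2$; in LL every point is active. Inactive points have $H(f_x)\ge c$, and pairs of active points have $\Phi^K\ge c$.

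If the inactive set has volume at least $v_0/4$, we are done. Otherwise the differently coloured active pairs have measure at least $v_0/2$. Those at distance less than $1/K$ have measure at most $Cv_0K^{-d}$, because one of the two points lies outside the largest class. ∎

**Proposition 2.3.** The minimum defining $I$ is attained, $I$ is positive, finite and continuous, and

$$\lim_{K\to\infty}\inf\{\mathcal E^K_{[0,1)^d}(\chi):\text{ all classes have volume at most }v+1/K\}=I(v).\tag{2.2}$$

*Proof.* Positivity follows from Lemma 2.2(b). For finiteness, cover the cube by small balls and use Lemma 2.1.

Suppose that $K_j\to\infty$ and that $\mathcal E^{K_j}(\chi_j)$ is bounded. Label the classes by decreasing volume. By Lemma 2.2(b), for each $n$ and all large $j$, $\chi_j$ is constant on each of $n^d$ subcubes, apart from a set of total volume $Cn^{-t}$. So the $i$-th classes are precompact in $L^1$, and the first $n^d$ classes cover all but volume $Cn^{-t}$. Hence a subsequence converges in measure. With Lemma 2.2(a), this gives attainment, (2.2) and right-continuity.

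For left-continuity, take a minimiser for $v$. Refine it by a small ball around a density point of each of the finitely many classes of volume exactly $v$. The largest volume becomes less than $v$. By Lemma 2.1, the added energy is arbitrarily small. ∎

The next result is classical for $\mathrm{Per}_s$ [FS]. We use concentration-compactness [Li] and polarization [BS].

**Proposition 2.4.** Balls are the only minimisers of $\mathcal E$ at given volume. If $|A_j|\to v\in(0,\infty)$ and $K_j\to\infty$, then $\liminf\mathcal E^{K_j}(A_j)$ is at least the energy of a ball of volume $v$. If equality holds, a subsequence of translates of the $A_j$ converges to that ball in $L^1$.

*Proof.* Let $e_1=\inf_{|A|=1}\mathcal E(A)$. It is finite, and it is positive by Lemma 2.2(b) with $\ell=2$. Pass to a subsequence realising the lower limit, which we may assume finite.

By Lemma 2.2(b), for each $n$ and all large $j$, $A_j$ is within $Cn^{-t}$ in $L^1$ of a union of at most $N(n)$ cubes of side $1/n$. Their centres form countably many sequences indexed by $j$. Along a subsequence, any two of these either stay at bounded distance or diverge. Choose one representative $(x^i_j)_j$ of each bounded-distance class.

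Along a further subsequence, $A_j-x^i_j\to A^i$ locally in measure, and the approximation by cubes gives $\sum_i|A^i|=v$. Apply Lemma 2.2(a) in disjoint growing balls around finitely many representatives. We obtain

$$\lim\mathcal E^{K_j}(A_j)\ge\sum_i\mathcal E(A^i)\ge e_1\sum_i|A^i|^\zeta\ge e_1v^\zeta.$$

Since $\zeta<1$, equality forces a single non-null $A^i$. It is a minimiser, and the convergence holds in $L^1$. In particular minimisers exist. It remains to show that a minimiser $A$ is a ball.

Let $f$ be optimal for $A$. Add an atom of mass one at $0$ to $\nu$, and set $f_x(0)=1$. In every regime, $\Phi(g,g')$ then has the form $\iint\psi(u,v)g(u)g'(v)\,d\nu\,d\nu$ with a symmetric $\psi\ge0$; in LL only the atom is used. Put $F_x=f_x\mathbf 1_A(x)$ and $F'_x=f_x\mathbf 1_{A^c}(x)$.

Let $\Pi$ be a half-space, with reflection $x\mapsto\bar x$. For $x\in\Pi$ and each $u$, replace $(F_x(u),F_{\bar x}(u))$ by (max, min), and $(F'_x(u),F'_{\bar x}(u))$ by (min, max). This produces a set and a family of profiles with the same volume and entropy. The interaction decreases by

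$$\iint_{\Pi^2}\big(|x-y|^{-d-s}-|x-\bar y|^{-d-s}\big)\iint\psi(u,v)\big[(F_x-F_{\bar x})(u)\,(F'_y-F'_{\bar y})(v)\big]_+\,d\nu\,d\nu\,dx\,dy.$$

Write $\bar A$ for the reflection of $A$. For $x\in A\setminus\bar A$ and $y\in\bar A\setminus A$, the inner integral is $\Phi(f_x,f_y)$. This is positive almost everywhere, because in HL and HH finite entropy excludes the zero profile. So one of $\Pi\cap(A\setminus\bar A)$ and $\Pi\cap(\bar A\setminus A)$ is null. If $|A\cap\Pi|\ge|A|/2$, the second is null.

Thus $A$ is symmetric in every hyperplane that bisects it. Translate $A$ so that the coordinate hyperplanes bisect it. Then $A=-A$, so every half-space containing $0$ contains at least half of $A$. If $x$ were a density point of $A^c$ and $y$ a density point of $A$ with $|x|<|y|$, their perpendicular bisector would give a contradiction. Hence $A$ is a ball. ∎

## 3. Local giants

For a subset $S$ of a lattice cube $Q$, define its *deficit* by

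$$\Delta_Q(S)=\sup_{w\ge1}\big(\mu[w,\infty)\,|Q|-\#\{x\in S:W_x\ge w\}\big)_+.$$

It is subadditive over disjoint cubes, and removing a site from $S$ increases it by at most one. Also $|S|\ge\theta|Q|-\Delta_Q(S)$.

**Proposition 3.1.** For every $\varepsilon>0$ there is $c>0$ such that the following holds for cubes $Q$ of large side $r$. With probability at least $1-e^{-cr^{d-t}}$, the induced graph $G[Q]$ has a cluster $S$ with

$$\Delta_Q(S)\le\varepsilon r^d,\qquad\sum_{y\in S}W_y^\sigma\ge c\,r^{d+s-p}.\tag{3.1}$$

The proof adapts the multiscale merging of [NS, Be, Bi] and the final merging step of [JKM2]. It uses three facts.

*Left-continuity* [BK]. We have $\theta(\beta')\uparrow\theta(\beta)$ as $\beta'\uparrow\beta$. To see this, couple monotonically and fix $\beta_0\in(\beta_c,\beta)$. By uniqueness, a site in the infinite cluster at $\beta$ is joined by a finite path to the infinite cluster at $\beta_0$. Almost surely this path is open at some $\beta'<\beta$.

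*Splitting.* Let $\pi_j>0$ with $\sum_j\pi_j\le1$, and put $\beta_j=\beta\pi_j^{1+(1+\sigma)/\gamma}$. Then $G$ can be coupled to contain independent copies $G^j$ of $G_{\beta_j}$, with their own weights $W^j$. Indeed, a union bound lets us couple independently at each site so that $W_x\ge\sup_j\pi_j^{1/\gamma}W^j_x$. By homogeneity, $\beta\kappa(W_x,W_y)\ge\sum_j\beta_j\kappa(W_x^j,W_y^j)$.

*Joining.* Let $S,S'$ be fixed disjoint subsets of a cube of side $r$, each of size at least $\varepsilon r^d$. For every $\beta>0$,

$$\mathbb P(\text{no edge joins }S\text{ and }S')\le3\exp(-c(\beta\wedge1)\varepsilon^2r^{d-t}).\tag{3.2}$$

In LL this follows from $\kappa\ge1$. In the other regimes, each set contains at least $\varepsilon r^{d-t}/2$ sites of weight at least $r^p$, except with probability $e^{-\varepsilon r^{d-t}/8}$. In HL use the pairs with one such endpoint, for which $\kappa\ge r^s$. In HH use the pairs with two, for which $\kappa\ge r^{s+t}$. In both cases the total intensity is at least $c\beta\varepsilon^2r^{d-t}$.

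*Proof of Proposition 3.1.* Let $\varepsilon<\theta/10$. We prove (3.1) with $8\varepsilon$ in place of $\varepsilon$. Split $G$ with $\pi_0$ so close to 1 that $\theta(\beta_0)\ge\theta-\varepsilon$, and with $\pi_j=(1-\pi_0)/(2j^2)$ for $j\ge1$. Write $Q^L$ for the cube $Q$ enlarged by $L$ on every side.

*Step 1: small expected deficit.* Take $j_0\ge2$ large, and let $Q$ be a dyadic cube of side $2^{j_0}$. By the ergodic theorem and monotonicity in $w$, the trace on $Q$ of the infinite cluster of $G$ has expected deficit at most $\varepsilon|Q|$. So the trace of the infinite cluster of $G^0$ has expected deficit at most $2\varepsilon|Q|$.

Let $S_Q$ be the trace on $Q$ of the largest cluster of $G^0[Q^L]$ that meets $Q$. By uniqueness, it contains the previous trace with probability tending to one as $L\to\infty$. Fix $L$ such that $\mathbb E\Delta_Q(S_Q)\le3\varepsilon|Q|$.

For a dyadic cube $Q$ of side $2^j$ with $j>j_0$, consider the sets of its $2^d$ children, and discard those smaller than $j^{-2}|Q|$. Let $S_Q$ be the union of the remaining sets if they are pairwise joined in $G^j$, and let it be empty otherwise. The children's sets are independent of $G^j$. By (3.2), this step increases the expected deficit per site by at most

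$$2^dj^{-2}+C\exp(-c(\beta_j\wedge1)j^{-4}2^{j(d-t)}).$$

These errors do not depend on $L$, and their sum over $j>j_0$ is at most $\varepsilon$ if $j_0$ is large. So, for large $j$, we have $\mathbb E\Delta_{Q^L}(S_Q)\le5\varepsilon|Q^L|$. The set $S_Q$ lies in one cluster of $G[Q^L]$. It depends only on the layers $G^0$ and $G^i$, $i>j_0$, inside $Q^L$.

*Step 2: merging.* Now let $Q$ have side $r$. Choose $\ell=2^j+2L$ in $[ar^{t/d},2ar^{t/d}]$, where $a$ is a large constant. Pack $Q$ with $N=\lfloor r/\ell\rfloor^d\asymp a^{-d}r^{d-t}$ disjoint cubes of side $\ell$. Step 1 gives sets $S_1,\dots,S_N$ with independent deficits. By Hoeffding's inequality, $\Delta_Q(\bigcup S_i)\le7\varepsilon r^d$ except with probability $e^{-2\varepsilon^2N}$.

There are at most $2^N$ ways to divide these sets into two families. By (3.2), if $a$ is large, then except with probability $e^{-cr^{d-t}}$ every division with at least $\varepsilon r^d$ sites on each side is crossed by an edge of $G^1$.

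Merge the $S_i$ along edges of $G^1$. Their total size is at least $3\varepsilon r^d$. So some merged group $S$ has at least $\varepsilon r^d$ sites, since otherwise a greedy division would be uncrossed. The other groups then have fewer than $\varepsilon r^d$ sites in total. Thus $\Delta_Q(S)\le8\varepsilon r^d$.

In LL and HL the second bound in (3.1) follows, since $p=s$. In HH, note that $S$ is independent of $G^2$ and its weights. Except with probability $e^{-cr^{d-t}}$, it therefore contains $cr^{d-t}$ sites of weight at least $cr^p$. This suffices because $\sigma p-t=s-p$. Finally, pass to the cluster containing $S$. ∎

## 4. Cores and the cost of separating them

Fix $\varepsilon\in(0,\theta/2)$. Choose $\beta'<\beta$ with $\theta(\beta')>\theta-\varepsilon/2$, and put $\beta''=\beta-\beta'$. Give each pair independent standard exponential variables $T'_{xy}$ and $T''_{xy}$. The pair is an edge of $G$ if $T'_{xy}\le\beta'\kappa(W_x,W_y)J(x-y)$ or $T''_{xy}\le\beta''\kappa(W_x,W_y)J(x-y)$. We speak of $T'$-edges and $T''$-edges.

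Tile $\mathbb Z^d$ by cubes of side $r$. In HL and HH, put $b=ar^p$ for a large constant $a$. Give each site independent weights $W_x^-$ and $W_x^+$, with the law of $W$ conditioned on $W<b$ and on $W\ge b$ respectively. Independently, *boost* the site with probability $b^{-\gamma}=a^{-\gamma}r^{-t}$. Set $W_x=W_x^+$ if $x$ is boosted, and $W_x=W_x^-$ otherwise. In LL, put $b=1$ and $W^\pm=W$, and declare every site boosted.

Call a cube $Q$ *good* if its graph of $T'$-edges, computed with the weights $W^-$, has a cluster satisfying (3.1) for those weights. Choose one such cluster by a fixed rule and call it the *core* of $Q$. Other cubes are *bad*.

Apply Proposition 3.1 at $\beta'$ with $\varepsilon/2$. In HL and HH, using $W^-$ amounts to conditioning on an event of probability at least $\exp(-2a^{-\gamma}r^{d-t})$. So, for large $a$,

$$\mathbb P(Q\text{ is bad})\le e^{-cr^{d-t}},\tag{4.1}$$

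independently over cubes. A core is connected in $G[Q]$, has at least $(\theta-\varepsilon)r^d$ sites, and satisfies

$$\sum_{y\in\mathrm{core}(Q)}\kappa(w,W^-_y)\ge c\,w\,r^{d+s-p}\qquad(w\ge b).\tag{4.2}$$

Here $a$ and $c$ depend only on $\varepsilon$ and the model.

From now on $r=\delta R$, where $\delta$ is small and fixed and $R\to\infty$. We ignore the rounding of $r$, which changes $R$ by $O(1)$. Call a family of events *negligible* if, with all other parameters fixed,

$$\lim_{\delta\to0}\limsup_{R\to\infty}R^{-(d-t)}\log\mathbb P(\cdot)=-\infty.$$

By (4.1),

$$\mathbb P(\lceil\varepsilon\delta^{-d}\rceil\text{ given cubes are all bad})\le\exp(-c\,\varepsilon\,\delta^{-t}R^{d-t}).\tag{4.3}$$

In a box of side $O(R)$, it is therefore negligible that bad cubes cover more than $\varepsilon R^d$ sites.

**Proposition 4.1.** Given $K$ and $\eta>0$, let $\varepsilon$ and then $\delta$ be small enough. Let $\Omega$ be a finite union of cubes of the $\delta$-grid, with a colouring $\chi$ that is constant on cubes. Consider the event that all cubes of $R\Omega$ are good and no path inside $R\Omega$ joins cores of different colours. For large $R$, its probability is at most

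$$R^C\exp\big(-(1-\eta)\,\mathcal E^K_\Omega(\chi)\,R^{d-t}\big),$$

where $C$ does not depend on $R$.

*Proof.* Condition on $W^-$ and on the variables $T'$ inside the cubes. This fixes the cores.

In HL and HH, divide $[1/K,K)$ into finitely many intervals $[u_i,u_{i+1})$ with $u_{i+1}\le(1+\varepsilon)u_i$. Put $\nu_i=\nu[u_i,u_{i+1})$. Say that $x\in Q$ has *type $i$* if both of the following hold:

- $W_x/R^p\in[u_i,u_{i+1})$;
- $x$ is in the core of $Q$, or $T''_{xy}\le\beta''\kappa(W_x,W^-_y)J(x-y)$ for some $y$ in that core.

Types are independent over sites. For small $\delta$ we have $R^p/K\ge b$. By (4.2), type $i$ then has probability at least

$$R^{-t}\nu_i\,(1-e^{-c\delta^{-p}/K})\ge(1-\varepsilon)R^{-t}\nu_i.$$

Thin independently so that the probability equals the right side.

Let $n_{Q,i}$ be a possible vector of type counts. Put $\bar n_i=(1-\varepsilon)r^dR^{-t}\nu_i$. On the rescaled cube $Q$, define a profile $f_Q$ equal to $\min(1,n_{Q,i}/\bar n_i)$ on $[u_i,u_{i+1})$, and to 1 elsewhere. By the multinomial Chernoff bound, this vector has probability at most

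$$\exp\Big(-(1-\varepsilon)R^{d-t}\int_\Omega H(f_x)\,dx\Big).\tag{4.4}$$

Enlarge each core by its typed sites; in LL there are none. We claim that, for two distinct cubes, the sum of $\beta\kappa(W_x,W_y)$ over pairs between their enlarged cores is at least

$$(1-o_\varepsilon(1))\,r^{2d}R^{s-t}\,\Phi^K(f_Q,f_{Q'}).\tag{4.5}$$

Let $\mu^\varepsilon$ be the measure with tails $(\mu[w,\infty)-\varepsilon)_+$. It increases to $\mu$ as $\varepsilon\downarrow0$. The empirical measure of $W^-$ in a core has tails at least those of $r^d\mu^\varepsilon$. The claim follows in each regime.

- In LL, use monotonicity of $\kappa$.
- In HH, use $\kappa\ge R^{s+t}\kappa(u_i,u_j)$ for a pair of types $i$ and $j$.
- In HL, use $\kappa\ge R^su_i(W_y^-)^\sigma$ for a site of type $i$ and a core site $y$. To avoid counting a pair twice, use at most $\lceil\bar n_i\rceil$ sites of type $i$ and exclude them from the role of $y$. This changes the deficit by $o(r^d)$.

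Suppose that two rescaled cubes contain points at distance at least $1/K$. For small $\delta$ and large $R$, $J$ between the cubes is at least $(1-\varepsilon)R^{-d-s}|x-y|^{-d-s}$ for all points $x,y$ of the rescaled cubes.

Given all weights and all variables inside the cubes, the edges between cubes are independent. By (4.5), the total intensity between differently coloured enlarged cores is at least $(1-\eta)R^{d-t}$ times the truncated interaction of $f$. All these edges must be absent. Combine this with (4.4), and sum over the polynomially many count vectors. ∎

## 5. Realising a colouring

Call a site *$L$-big* in a weighted graph if its cluster has more than $L$ sites or contains a weight above $L$. This is an increasing property. In $G$, as $L\to\infty$, it decreases to the property of lying in the infinite cluster.

**Proposition 5.1.** Let $\chi$ be a finite-energy colouring of $\Omega=[0,1)^d$, or the indicator of a ball in $\Omega=\mathbb R^d$. Let $\eta'>0$. There are points $z_x\in(x+[0,1)^d)/R$, for $x\in R\Omega\cap\mathbb Z^d$, such that the site colourings $\chi_R(x)=\chi(z_x)$ have the following properties.

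After rescaling, $\chi_R\to\chi$ in measure. Moreover, let $\mathcal D$ be the decreasing event that every cluster of $G[R\Omega]$ has all but at most $R^{d-t/3}$ of its sites in a single colour. Then, for large $R$,

$$\mathbb P(\mathcal D)\ge\exp\big(-(\mathcal E_\Omega(\chi)+\eta')R^{d-t}\big).$$

*Proof.* We may assume that $\chi$ is not almost everywhere constant. Let $f$ be optimal in (1.2), with non-increasing profiles. In LL take $f\equiv1$. Let $\eta>0$ be small. For now, choose the $z_x$ independently and uniformly in their cells.

*Tilting the weights.* Put $g_x(w)=f_{z_x}(w/R^p)$. Then $\mathbb Eh(g_x(W))\le R^{-t}H(f_{z_x})$. Call $x$ *exceptional* if $R^{-t}H(f_{z_x})>h(1-\eta)$. Since $H(f_z)$ is integrable, the expected number of exceptional sites is $o(R^{d-t})$. Delete these sites until the end of the proof.

For the other sites, $Z_x:=\mathbb Eg_x(W)\ge1-\eta$ by Jensen's inequality. Let $\widetilde{\mathbb P}$ give them independent weights with densities $g_x/Z_x$ relative to the original law. These weights are stochastically smaller than the original ones. The relative entropy $\mathrm{Ent}_x$ at $x$ satisfies $\mathbb Eh(g_x(W))=Z_x\mathrm{Ent}_x+h(Z_x)$. So the total relative entropy satisfies

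$$\mathrm{Ent}\le(1-\eta)^{-1}R^{-t}\sum_xH(f_{z_x}).$$

*The edges to be closed.* Let $G^-$ be the graph of monochromatic edges, and let "big" mean $L$-big in $G^-$. In LL and HL, call a bichromatic pair *tolerated* if its length lies in $[\eta R,R/\eta]$ and at least one endpoint is not big. In HH no pair is tolerated. Let $X$ be the total intensity of the bichromatic pairs that are not tolerated.

We claim that every bichromatic pair satisfies

$$\beta\,\widetilde{\mathbb E}\,\kappa(W_x,W_y)\le CR^{s-t}\Phi(f_{z_x},f_{z_y}),\tag{5.1}$$

with $C$ independent of $\eta$. We also claim that, if $L$ is large and the length lies in $[\eta R,R/\eta]$, then

$$\beta\,\widetilde{\mathbb E}[\kappa(W_x,W_y);\ xy\text{ not tolerated}]\le(1+O(\eta))R^{s-t}\Phi(f_{z_x},f_{z_y}).\tag{5.2}$$

In HH both bounds follow from the substitution $w=R^pu$. In the other regimes, the parts of $G^-$ with different colours are independent. For increasing $\varphi\ge0$, monotonicity gives

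$$\widetilde{\mathbb E}[\varphi(W_y);\ y\text{ big}]\le\mathbb E[\varphi(W_0);\ 0\text{ is }L\text{-big in }G].$$

For integrable $\varphi$, the right side tends to $\int\varphi\,d\mu$ as $L\to\infty$. In LL apply this in both variables, using $\mathbb E\kappa(W_x,W_y)<\infty$. In HL use

$$\kappa(W_x,W_y)\le W_xW_y^\sigma+W_yW_x^\sigma,\qquad\mathbb EW^\sigma<\infty,\qquad\widetilde{\mathbb E}W_x\le\frac{R^{s-t}}{1-\eta}\int uf_{z_x}(u)\,\nu(du).$$

This proves both claims.

Always $J(x-y)\le CR^{-d-s}|z_x-z_y|^{-d-s}$, and the constant is $1+o(1)$ when $|x-y|\ge\eta R$. By dominated convergence, distances below $2\eta$ or above $1/(2\eta)$ contribute $o_\eta(1)$ to the interaction in (1.2). Hence, on average over the points $z_x$,

$$\mathrm{Ent}+\widetilde{\mathbb E}X\le(\mathcal E_\Omega(\chi)+o_\eta(1))R^{d-t}.\tag{5.3}$$

All tolerated pairs lie in a fixed ball of radius $O(R)$. In LL and HL, let $Y$ be the total weight in this ball. In HH put $Y=0$. The average of $\widetilde{\mathbb E}Y$ is $O(R^{d+s-t})$. In LL this holds because $\mathbb EW<\infty$. In HL it holds because the interaction is finite and $V$ is bounded below on bounded sets, so that $\int uf_z(u)\,\nu(du)$ is locally integrable in $z$.

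By Markov's inequality, $\mathrm{Ent}+\widetilde{\mathbb E}X$ is at most $1+\eta$ times its average with probability at least $\eta/(1+\eta)$. With probability tending to one, there are $o(R^{d-t})$ exceptional sites, $\widetilde{\mathbb E}Y\le R^{d+s-7t/8}$, and $\chi_R$ differs from $\chi$ on a set of volume $o(1)$. The last statement uses Lebesgue's density theorem. Fix points $z_x$ with all these properties. Then (5.3) holds, and the event $F=\{Y\le R^{d+s-3t/4}\}$ has $\widetilde{\mathbb P}(F)\to1$.

*Controlling tolerated edges.* Condition on the weights and on $G^-$, and suppose that $F$ holds. The tolerated pairs at any one non-big cluster have total intensity at most $CR^{-d-s}Y\le CR^{-3t/4}$. Only $O(R^d)$ such clusters are involved. Consider three decreasing events.

1. Every open bichromatic edge is tolerated. This has probability $e^{-X}$.
2. Every non-big cluster meets at most one open tolerated edge. By Harris' inequality, this has probability at least $\exp(-CR^{d-3t/2})$.
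3. There are at most $R^{d-t/2}$ open tolerated edges. This has probability at least $1/2$.

If all three occur, each cluster consists of one cluster of $G^-$ with at most $R^{d-t/2}$ non-big clusters attached. So $\mathcal D$ holds for the graph without exceptional sites. By Harris' inequality, this has probability at least $e^{-o(R^{d-t})}\,\mathbb E[\mathbf 1_Fe^{-X}]$. Changing measure and applying Jensen's inequality gives

$$\mathbb E[\mathbf 1_Fe^{-X}]\ge\widetilde{\mathbb P}(F)\exp\Big(-\frac{\mathrm{Ent}+\widetilde{\mathbb E}X+1}{\widetilde{\mathbb P}(F)}\Big).$$

Finally, by (1.1), a site is isolated in $G$ with positive probability. By Harris' inequality, isolating all exceptional sites costs a further factor $e^{-o(R^{d-t})}$. Take $\eta$ small in (5.3). ∎

## 6. Proof of Theorem 2

Put $v=\rho/\theta$. The stated properties of $I$ are in Proposition 2.3.

*Upper bound.* Fix $K$ and $\eta$, and take $\varepsilon$ and then $\delta$ small. Outside a negligible event, the rescaled good cubes inside $\Lambda_R$ form a set $\Omega$ of volume at least $1-2\varepsilon$. Colour each of them by the cluster that contains its core. Give the rest of the unit cube a new colour.

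If $|C_{\max}|\le\rho R^d$, every class has volume at most $\max\{\rho/(\theta-\varepsilon),2\varepsilon\}\le v+1/K$. Up to relabelling, the number of possible pairs $(\Omega,\chi)$ does not depend on $R$. Apply Proposition 4.1, and then (2.1) with $2\varepsilon C_K\le\eta$. Letting $\eta\to0$ and $K\to\infty$, the upper bound follows from (2.2).

*Lower bound.* By continuity of $I$, choose $\chi$ with largest class volume $v'<v$ and energy at most $I(v)+\eta$. Choose $L$ with $\mathbb P(|C(0)|>L)\,v'<\rho$. On the event $\mathcal D$ of Proposition 5.1, for large $R$,

$$|C_{\max}|\le R^{d-t/3}+\max_i\#\{x\in\Lambda_R:\chi_R(x)=i,\ |C(x)|>L\}.$$

The right side is at most $\rho R^d$ with probability tending to one. This follows from the ergodic theorem, after approximating finitely many classes by unions of cubes; the remaining classes have small total volume. This event is decreasing, so Harris' inequality and Proposition 5.1 finish the proof. ∎

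## 7. Proof of Theorem 1

Put $R=k^{1/d}$, so that $k^\zeta=R^{d-t}$.

### 7.1 Lower bound

Let $A$ be a ball with $\theta|A|>1$. Choose $\varepsilon$ with $(\theta-\varepsilon)(|A|-2\varepsilon)>1$, and apply Proposition 5.1 to $\mathbf 1_A$. Outside a negligible event, the cores of the cubes inside $RA$ have total size at least $k$. On $\mathcal D$, each of them lies in a finite cluster.

Pick one site from each core. There are polynomially many possible choices. So, for small $\delta$, there are deterministic sites $x_1,\dots,x_n\in RA$, with $n$ bounded, such that

$$\mathbb P\Big(k\le\Big|\bigcup_iC(x_i)\Big|<\infty\Big)\ge R^{-C}\exp\big(-(\mathcal E(A)+\eta')R^{d-t}\big).$$

This event does not depend on the states of the pairs $x_1x_i$. Given everything else, they are all open with probability at least $R^{-C}$. Use translation invariance, and let $|A|\downarrow1/\theta$ and $\eta'\downarrow0$.

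### 7.2 The structure of a large finite cluster

Let $\mathcal A=\{k\le|C(0)|\le2k\}$. Call a good cube *full* if its core lies in $C(0)$. On $\mathcal A$ there are at most $N=\lceil4/(\theta\delta^d)\rceil$ full cubes. Let $A_R$ be their union, rescaled by $1/R$.

The upper bound has three obstacles. Parts of the cluster may be arbitrarily far apart, so we cannot sum over their positions. The cluster may be spread thinly over many cubes. Hubs may push its density above $\theta$, which without the finiteness constraint costs only a polynomial factor [JZ, JKM2]. We treat these in turn.

For any translation-equivariant property of sites, translation invariance gives the mass-transport bound

$$\mathbb P(\mathcal A,\ \text{some site of }C(0)\text{ has the property})\le2k\,\mathbb P(\mathcal A,\ 0\text{ has the property}).\tag{7.1}$$

A *pattern* consists of a finite union $P$ of grid cubes and an event $\mathcal P$ determined by the variables of the sites and pairs inside $P$. We translate patterns by vectors in $r\mathbb Z^d$.

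**Lemma 7.1.** Let $(P_i,\mathcal P_i)_{i\le n}$ be patterns whose total number of cubes is bounded independently of $R$. Consider the event that $\mathcal A$ holds and the $\mathcal P_i$ occur on disjoint translates of the $P_i$, each of which meets $C(0)$. For large $R$, its probability is at most $R^C\prod_i\mathbb P(\mathcal P_i)+e^{-R^d}$.

*Proof.* Call a site *heavy* if its weight exceeds $R^{C_1}$, where $C_1=2d+s+1$. Except with probability $e^{-cR^{d+1}}$, a heavy site is adjacent to all of the more than $2k$ sites within sup-distance $3R$.

Call a pair a *candidate* if it would be open with both weights equal to $R^{C_1}$. The number of candidates at a site is a sum of independent indicators with polynomial mean. For large $C_2$, it exceeds $R^{C_2}$ with probability at most $e^{-R^{d+1}}$. By (7.1), at a cost $e^{-R^d}$ we may assume that no site of $C(0)$ is heavy or has more than $R^{C_2}$ candidates.

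Explore $C(0)$, starting by revealing the site variables at $0$. When processing a discovered site, reveal all pair variables at it. Then reveal, one at a time, the site variables at the other ends of its candidates. Say that a site is *touched* when its site variables are revealed. Under our assumption, at most $1+2kR^{C_2}$ sites are touched, including all of $C(0)$.

For each translate, specify the step at which it is first touched and the position of the touched site within $P_i$. There are at most $R^C$ specifications. Fix one, and consider the translates in order of first touch.

Just before a translate is first touched, its location is determined and none of its variables has been revealed. This remains true if we also reveal all variables of the earlier, disjoint translates. Successive conditioning gives the bound $\prod_i\mathbb P(\mathcal P_i)$. ∎

**Lemma 7.2.** Let $K,\eta,\varepsilon,\delta$ be as in Proposition 4.1.

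(a) It is negligible that $\mathcal A$ holds and more than $\varepsilon\delta^{-d}$ bad cubes lie within distance $2KR$ of $C(0)$.

(b) For every $e_0>0$, up to the probability of a negligible event,

$$\mathbb P(\mathcal A,\ \mathcal E^K(A_R)\ge e_0)\le R^C\exp\big(-(1-\eta)(e_0-\varepsilon C_K)R^{d-t}\big).$$

*Proof.* (a) Mark $\lceil\varepsilon\delta^{-d}\rceil$ such cubes. Take all cubes within distance $2KR$ of the marked ones, and split their union into connected pieces. The pieces are disjoint and meet $C(0)$. The number of possible lists of marked shapes does not depend on $R$. Apply Lemma 7.1 and (4.3).

(b) Form pieces in the same way from all cubes within distance $KR$ of a full cube. Label each cube as bad, full, or good but not full. Every pair of points that contributes to $\mathcal E^K(A_R)$ lies in a single piece. So, by (a) and (2.1), the truncated energies of the good parts of the pieces add up to at least $e_0-\varepsilon C_K$. No path joins a full core to another core that is not full. Apply Proposition 4.1 in each piece, and then Lemma 7.1. ∎

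**Lemma 7.3.** It is negligible that $\mathcal A$ holds and $C(0)$ has more than $\varepsilon k$ sites in good cubes that are not full.

*Proof.* Let $x$ be a non-core site in a good cube. Its *private variables* are its boost indicator and the variables $T''_{xy}$ for $y$ in the core of its cube. Condition on all other variables.

Call $x$ *anchored* if it is boosted and $T''_{xy}\le\beta''\kappa(b,W_y^-)J(x-y)$ for some such $y$. An anchored site is adjacent to the core. By (4.2), sites are anchored independently, each with probability at least $\pi=cr^{-t}$. Here $c$ does not depend on $\delta$.

Explore $C(0)$ as follows. *Testing* a site means revealing its private variables. Begin by discovering $0$, and test it if it has private variables. Declare a cube full as soon as a core site or an anchored site in it is discovered. Then reveal all its remaining private variables, without counting these as tests.

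At each step, look for a discovered $v$ and an undiscovered $y$ such that $vy$ would be open if $y$ had the largest weight consistent with the information so far. This can be decided from what has been revealed: if $T''_{vy}$ is private, then either $v$ has been tested or the cube has been declared full. Test $y$ if its private variables are still hidden. Discover $y$ if $vy$ is open.

Degrees are finite even with the weights $W^+$. So on $\mathcal A$ the process ends, having discovered $C(0)$.

If a tested site is anchored, then it is boosted, so it is discovered, and a new cube is declared full. Hence at most $N$ tests find an anchored site. On the event in the lemma there are at least $\varepsilon k$ tests. Its probability is therefore at most

$$\mathbb P(\mathrm{Bin}(\lceil\varepsilon k\rceil,\pi)\le N)\le e^{N-\varepsilon k\pi/2}=\exp\big(N-\tfrac12c\,\varepsilon\,\delta^{-t}R^{d-t}\big).\qquad∎$$

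**Lemma 7.4.** It is negligible that $\mathcal A$ holds and some cube contains more than $(\theta+\varepsilon)r^d$ sites of $C(0)$.

*Proof.* Fix a cube $Q$. Let $\mathcal O$ be the event that some cluster $S$ with $|S|\le2k$ has more than $(\theta+\varepsilon)r^d$ sites in $Q$. By (7.1), the probability in the lemma is at most $2kr^d\,\mathbb P(\mathcal O)$. We show that $R^{-(d-t)}\log\mathbb P(\mathcal O)\to-\infty$ for each fixed $\delta$.

*Excess density requires many unusual edges.* Choose $L_0$ such that $0$ is $L_0$-big in $G$ with probability at most $\theta+\varepsilon/4$. For $L>L_0$, call an edge *plain* if its length and both endpoint weights are at most $L$.

Being $L_0$-big in the graph of plain edges is a finite-range property. So, except with probability $e^{-cr^d}$, at most $(\theta+\varepsilon/2)r^d$ sites of $Q$ have it. Every other site of $S\cap Q$ lies in a plain cluster of at most $L_0$ sites, all of weight at most $L_0$. Some non-plain edge leaves this cluster.

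Ignoring $o(r^d)$ sites near the boundary of $Q$, we conclude that $S$ contains at least $\varepsilon'R^d$ edges $yz$ such that

$$y\in Q,\qquad W_y\le L_0,\qquad\text{and}\qquad|y-z|>L\ \text{ or }\ W_z>L.\tag{7.2}$$

Here $\varepsilon'=\varepsilon\delta^d/(6L_0)$ does not depend on $L$.

Assign each pair satisfying (7.2) to $z$, using a fixed rule if both orientations qualify. Let $D_z$ count the open pairs assigned to $z$. Given the weights, its mean is at most

$$m_z=\sum_{y\in Q\setminus\{z\}}\min(1,CW_z|y-z|^{-d-s})\,\mathbf 1\{|y-z|>L\text{ or }W_z>L\}.$$

By (1.1) and dominated convergence,

$$m_z\le CW_z^q,\qquad\sum_z\mathbb Em_z\le\eta_LR^d,\qquad\text{where }0<\eta_L\to0\text{ as }L\to\infty.$$

*The cluster avoids a nearby core.* Fix $M$, and fix $N+M$ other cubes within distance $O(R)$ of $Q$. The probability that $M$ of them are bad is at most $2^{N+M}e^{-cMr^{d-t}}$, with $c$ from (4.1). If fewer than $M$ are bad, one of them has a core outside $S$, and no site of $S$ is adjacent to that core.

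Fix one of these cubes $Q'$, and suppose that it is good. For $z\notin\mathrm{core}(Q')$, put

$$D_z^*=D_z\,\mathbf 1\{z\text{ has no }T''\text{-edge to }\mathrm{core}(Q')\}.$$

Since $pq<t$ and $M$ is arbitrary, it suffices to prove that, for large $L$,

$$\mathbb P\Big(Q'\text{ is good},\ \sum_zD_z^*\ge\varepsilon'R^d\Big)\le2\exp(-cR^{d-pq}).\tag{7.3}$$

Condition on all site variables and on the variables $T'$ inside $Q'$. All the $D_z$ and all the indicators above then depend on disjoint sets of pair variables. Let $U_z$ be the $T''$-intensity from $z$ to $\mathrm{core}(Q')$, and put $\lambda=R^{-pq}$. We claim that

$$U_z\ge2\lambda m_z-C,\tag{7.4}$$

with $C$ independent of $L$ and $R$.

If $\operatorname{dist}(z,Q)\ge r$, then $U_z\ge cW_zr^d\operatorname{dist}(z,Q)^{-d-s}\ge c'm_z$. This suffices because $\lambda\to0$. Otherwise use $\lambda m_z\le C(W_zR^{-p})^q$. This is bounded if $W_z<b$. If $W_z\ge b$, then (4.2) gives $U_z\ge cW_zR^{-p}$, and (7.4) follows because $q<1$.

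Consequently, the conditional exponential moment satisfies

$$\mathbb Ee^{\lambda D_z^*}\le1+(e^{2\lambda m_z}-1)e^{-U_z}\le\exp\big(C\min(1,\lambda m_z)\big).$$

Without the conditioning, the variables $\min(1,\lambda m_z)$ are independent and lie in $[0,1]$. By Chernoff's bound, their sum exceeds $2\eta_L\lambda R^d$ with probability at most $\exp(-\eta_L\lambda R^d/3)$. So the left side of (7.3) is at most

$$\exp(-\eta_L\lambda R^d/3)+\exp\big(-(\varepsilon'-2C\eta_L)\lambda R^d\big).$$

Taking $L$ large proves (7.3). ∎

### 7.3 Conclusion

By Lemmas 7.2(a), 7.3 and 7.4, the following holds on $\mathcal A$ outside a negligible event. At most $2\varepsilon k$ sites of $C(0)$ lie outside the full cubes. Each full cube contains between $(\theta-\varepsilon)r^d$ and $(\theta+\varepsilon)r^d$ sites of $C(0)$. Hence

$$d_{BL}(M_k,\theta\mathbf 1_{A_R}dx)\le C(\varepsilon+\delta),\qquad1-C(\varepsilon+\delta)\le\theta|A_R|\le4,$$

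where $C$ depends only on the model.

Let $e(K)$ be the infimum of $\mathcal E^K(A)$ over sets with $1-1/K\le\theta|A|\le4$. Let $e_\xi(K)$ be the same infimum under the further constraint that $\theta|A\triangle(z+\mathsf B)|\ge\xi/2$ for all $z$. Proposition 2.4 gives

$$\liminf_{K\to\infty}e(K)\ge\mathcal E(\mathsf B),\qquad\liminf_{K\to\infty}e_\xi(K)>\mathcal E(\mathsf B).$$

Apply Lemma 7.2(b) with $e_0=e(K)$ and with $e_0=e_\xi(K)$. Let $R\to\infty$, then let $\delta$, $\varepsilon$ and $\eta$ tend to zero in that order, and finally let $K\to\infty$. We obtain

$$\limsup_{k\to\infty} k^{-\zeta}\log\mathbb P(\mathcal A)\le-\mathcal E(\mathsf B),$$

$$\limsup_{k\to\infty} k^{-\zeta}\log\mathbb P\Big(\mathcal A,\ \inf_zd_{BL}(M_k,\theta\mathbf 1_{z+\mathsf B}dx)>\xi\Big)<-\mathcal E(\mathsf B).$$

Summing the first bound over the ranges $[2^ik,2^{i+1}k]$ for $i\ge1$ gives

$$\limsup_{k\to\infty} k^{-\zeta}\log\mathbb P(2k<|C(0)|<\infty)\le-2^\zeta\mathcal E(\mathsf B).$$

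Together with Section 7.1, these bounds prove both assertions of Theorem 1. ∎

## 8. Proof of Corollary 3

The upper bound follows from Theorem 1 and a union bound. For the lower bound, fix $\xi\in(0,1)$, take $k^\zeta\sim(1-\xi)d\log n/\mathcal E(\mathsf B)$, and put $R=k^{1/d}$.

For a set $S$ with $k\le|S|\le2k$, let $F_S$ be the event that $S$ is a cluster with no heavy site, in the sense of Lemma 7.1. Let $Z$ count the sets $S$ for which $F_S$ holds and whose lexicographically first site lies in $\Lambda_n$. By Theorem 1 and the estimate for heavy sites, $\mathbb EZ\ge n^{d\xi-o(1)}$.

Put $D=R^C$. Let $F'_S$ be the event that $S$ is connected, has no heavy site, and has no edge to a site outside $S$ within distance $D$ of $S$. For $q'\in(q,\gamma\wedge1)$, given $F'_S$, the probability of an edge from $S$ to a more distant site is at most

$$R^{C'}\sum_{|y|>D}|y|^{-(d+s)q'},$$

where $C'$ does not depend on $C$. So, for large $C$, we have $\mathbb P(F'_S)\le(1+o(1))\mathbb P(F_S)$ uniformly in $S$.

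The events $F'_S$ and $F'_{S'}$ are independent if $\operatorname{dist}(S,S')>2D$. At most $2k(4D+1)^d=n^{o(1)}$ clusters lie within distance $2D$ of a given $S$. Therefore

$$\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2+n^{o(1)}\mathbb EZ,$$

and $\mathbb P(Z>0)\to1$. ∎

## References

[ACC] K. Alexander, J. T. Chayes, L. Chayes, The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation. *Comm. Math. Phys.* 131 (1990).

[Be] N. Berger, Transience, recurrence and critical behavior for long-range percolation. *Comm. Math. Phys.* 226 (2002).

[Bi] M. Biskup, On the scaling of the chemical distance in long-range percolation models. *Ann. Probab.* 32 (2004).

[BK] J. van den Berg, M. Keane, On the continuity of the percolation probability function. *Contemp. Math.* 26 (1984).

[BS] F. Brock, A. Yu. Solynin, An approach to symmetrization via polarization. *Trans. Amer. Math. Soc.* 352 (2000).

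[CDV] M. Cozzi, S. Dipierro, E. Valdinoci, Planelike interfaces in long-range Ising models and connections with nonlocal minimal surfaces. arXiv:1605.06187.

[Ce] R. Cerf, *The Wulff Crystal in Ising and Percolation Models*. Lecture Notes in Math. 1878, Springer (2006).

[DHH] M. Deijfen, R. van der Hofstad, G. Hooghiemstra, Scale-free percolation. *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013).

[FS] R. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities. *J. Funct. Anal.* 255 (2008).

[GKN] A. Gandolfi, M. Keane, C. Newman, Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. *Probab. Theory Related Fields* 92 (1992).

[JKM1] J. Jorritsma, J. Komjáthy, D. Mitsche, Cluster-size decay in supercritical kernel-based spatial random graphs. *Ann. Probab.* (2025). arXiv:2303.00724.

[JKM2] J. Jorritsma, J. Komjáthy, D. Mitsche, Large deviations of the giant in supercritical kernel-based spatial random graphs. *Probab. Theory Related Fields* (2025). arXiv:2404.02984.

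[JZ] J. Jorritsma, B. Zwart, Large deviations of the giant component in scale-free inhomogeneous random graphs. arXiv preprint (July 2024).

[Li] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[MK] Y. Moreno Alonso, J. Komjáthy, From local giants to locality in long-range percolation. arXiv:2607.18011.

[NS] C. Newman, L. Schulman, One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. *Comm. Math. Phys.* 104 (1986).
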